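\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\X{\mathcal{X}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Cc{C_{\mathrm c}^\infty}
\newcommand\Bk{B^\infty_\kappa}
\newcommand\e{\mathrm{e}}
\newcommand\ind{\mathbf{1}}
\newcommand\Ent{\mathrm{Ent}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Necessary and sufficient conditions for large deviations\\ of empirical measures of diffusions in weighted topologies}
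\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the empirical measure of a hypoelliptic diffusion satisfies a large deviations principle (LDP) in the topology generated by the functions dominated by a weight $\kappa$. We first give a necessary and sufficient condition of Cram\'er type, valid for every Borel weight and every initial law, without irreducibility. The rate function is explicit and automatically good. We then prove that, for irreducible diffusions and continuous weights, the Witten--Lyapunov condition of Ferr\'e and Stoltz is necessary as well as sufficient, which answers their question. The LDP is also characterized by recurrence and the compactness of the level sets of the Donsker--Varadhan functional. As an application, we find the exact range of polynomial weights for overdamped and underdamped Langevin dynamics in power-law potentials.
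\end{abstract}

\section{Introduction}

The observables that are averaged along a diffusion in statistical physics or in Monte Carlo simulation, such as positions and energies, are usually unbounded. A large deviations principle (LDP) for the empirical measure describes the fluctuations of such an average when it holds in a topology that makes the average continuous. One would therefore like to know exactly in which topologies it holds.

For independent variables of law $\mu$, the answer is known. Sanov's theorem holds in the topology generated by the functions dominated by $\kappa$ if and only if $\int \e^{\theta\kappa}d\mu<\infty$ for all $\theta>0$; see Schied~\cite{Sch} and, for Wasserstein distances, Wang, Wang and Wu~\cite{WWW}.

For Markov processes on non-compact spaces, Donsker and Varadhan~\cite{DV3,DV4} proved the LDP in the weak topology by means of a Lyapunov function. Criteria that are also necessary were obtained by Wu for bounded observables. They are expressed through uniform integrability of the semigroup~\cite{Wu00} or, for strong Feller irreducible processes and an LDP that is locally uniform in the starting point, through exponential moments of return times~\cite{Wu01}. Sufficient conditions for unbounded observables were given in~\cite{Wu01} for damped Hamiltonian systems, and by Kontoyiannis and Meyn~\cite{KM} for irreducible chains. The latter also showed that their drift condition is equivalent to exponential moment bounds for additive functionals up to return times. Without irreducibility, LDPs with non-convex rate functions are known for countable chains~\cite{JW,Da1}. Daures~\cite{Da2} recently proved a weak LDP for reducible chains on $\R^d$, leaving open the identification of its rate function.

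The closest work to ours is that of Ferr\'e and Stoltz~\cite{FS}. They consider a hypoelliptic and controllable diffusion with generator $\Lc$, and assume the \emph{Witten--Lyapunov condition}: for some $W\ge1$,
\begin{equation}\label{eq:WLintro}
\Psi:=-\frac{\Lc W}{W}\quad\text{satisfies}\quad \frac{\Psi}{\kappa}\to+\infty\ \text{ at infinity}.
\end{equation}
Under additional conditions on the coefficients, on $W$ and on $\kappa$, they obtain the LDP in the topology $\tau^\kappa$ generated by the Borel functions dominated by $\kappa$. They leave open whether their Lyapunov condition is necessary~\cite[Section~5]{FS}.

\paragraph{Main results.}
Let $(X_t)_{t\ge0}$ be a non-explosive diffusion satisfying H\"ormander's condition, with initial law $\beta$, and set
\[
L_t=\frac1t\int_0^t\delta_{X_s}\,ds,\qquad
\lambda_\beta(f)=\limsup_{t\to\infty}\frac1t\log\E_\beta\Big[\e^{\int_0^tf(X_s)\,ds}\Big].
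\]
Our first result (Theorem~\ref{th:main}) characterizes the LDP in $\tau^\kappa$ with no other hypothesis. When $\kappa$ tends to infinity at infinity, it states that the LDP holds if and only if
\begin{equation}\label{eq:cramer}
\lambda_\beta(\theta\kappa)<\infty\quad\text{for all }\theta>0 .
\end{equation}
For a general Borel weight, one adds to~\eqref{eq:cramer} the LDP in the usual weak topology. The rate function is the Donsker--Varadhan functional, restricted to the measures whose communicating classes can all be visited by a single trajectory.

The second result (Theorem~\ref{th:lyap}) settles the question of~\cite{FS}. For a continuous weight, \eqref{eq:WLintro} alone implies the LDP from every point, so that controllability and the auxiliary conditions of~\cite{FS} can be dropped. Conversely, for an irreducible diffusion, an LDP for one initial law, with any rate function, forces the existence of a smooth $W$ satisfying~\eqref{eq:WLintro}. A third criterion (Theorem~\ref{th:static}) involves only recurrence and the rate function.

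These criteria give sharp thresholds. For the underdamped Langevin dynamics in the potential $|q|^m$, the LDP holds with the weight $1+|q|^{\alpha}+|p|^{\alpha'}$ if and only if $\alpha<\min(m,2m-2)$ and $\alpha'<2$. The statement in~\cite[Theorem~3]{FS} covers $m\ge2$ and $\alpha,\alpha'<2$.

\paragraph{Organization of the work.}
Section~\ref{sec:LDP} states the two main theorems, and Section~\ref{sec:rate} is devoted to the rate function. Langevin dynamics are treated in Section~\ref{sec:app}, and Section~\ref{sec:concl} lists some remaining questions. The longer proofs are gathered in Section~\ref{sec:proofs}. The classical results they use are stated in Appendix~\ref{app:tools}.

\section{Large deviations principle}\label{sec:LDP}

\subsection{Setting}

Let $\X$ be an open subset of $\R^d$, exhausted by compact sets $K_n\subset\mathring K_{n+1}$. ``At infinity'' means outside $K_n$ as $n\to\infty$. We consider
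\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad \Lc=b\cdot\nabla+S:\nabla^2,\qquad S=\tfrac12\sigma\sigma^T .
\]
We write $\Pb_\beta,\E_\beta$ when $X_0$ has law $\beta$, and $\Pb_x,\E_x$ when $X_0=x$. The semigroup is $(P_t)$ and the resolvent is $R_c=\int_0^\infty\e^{-ct}P_t\,dt$. The following is our only standing hypothesis.

\begin{assumption}\label{as}
The coefficients $b,\sigma$ are smooth and the process does not explode. Moreover $\Lc=A_0+\frac12\sum_{j=1}^rA_j^2$, where the $A_j$ are smooth vector fields such that $A_1,\dots,A_r$ and the brackets $[A_i,A_j]$, $[[A_i,A_j],A_k],\dots$, with indices in $\{0,\dots,r\}$, span $\R^d$ at every point.
\end{assumption}

Under this assumption $P_t(x,dy)=p_t(x,y)\,dy$, with $p$ smooth on $(0,\infty)\times\X\times\X$~\cite{IK}. For $\phi\in C^2(\X)$ we set
\[
\Hc\phi=\e^{-\phi}\Lc\e^{\phi}=\Lc\phi+\nabla\phi\cdot S\nabla\phi ,
\]
which is convex in $\phi$. By It\^o's formula,
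\begin{equation}\label{eq:mart}
\exp\Big(\phi(X_t)-\int_0^t\Hc\phi(X_s)\,ds\Big)\quad\text{is a positive local martingale,}
\end{equation}
hence a supermartingale under each $\Pb_x$.

A \emph{weight} is any Borel function $\kappa:\X\to[1,\infty)$. Let $\Bk$ be the space of Borel functions $f$ with $f/\kappa$ bounded, and $\Pc_\kappa$ the set of $\nu\in\Pc(\X)$ with $\nu(\kappa)<\infty$. The topology $\tau^\kappa$ on $\Pc_\kappa$ is generated by the maps $\nu\mapsto\nu(f)$, $f\in\Bk$. When $\kappa$ is continuous, the continuous functions of $\Bk$ generate the coarser \emph{weighted weak topology}. We set
\[
D_n=(\X\setminus K_n)\cup\{\kappa>n\},\qquad \kappa_n=\kappa\ind_{D_n},
\]
and write $\kappa\ll G$ if $\inf_{D_n}G/\kappa\to+\infty$. For a continuous weight, this means that $G/\kappa\to+\infty$ at infinity.

We say that \emph{the LDP holds} under $\Pb_\beta$, in one of these topologies, with rate function $J:\Pc_\kappa\to[0,\infty]$, if $L_t\in\Pc_\kappa$ almost surely for all $t>0$ and
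\[
-\inf_{\mathring\Gamma}J\le\liminf_{t\to\infty}\frac1t\log\Pb_\beta(L_t\in\Gamma)
\le\limsup_{t\to\infty}\frac1t\log\Pb_\beta(L_t\in\Gamma)\le-\inf_{\bar\Gamma}J
\]
for every $\Gamma\subset\Pc_\kappa$ that is Borel for the usual weak topology. Nothing is required of the level sets of $J$.

We finally describe the rate function. The Donsker--Varadhan functional is
\begin{equation}\label{eq:I}
I(\nu)=\sup_{\phi\in\Cc(\X)}\big\{-\nu(\Hc\phi)\big\},\qquad\nu\in\Pc(\X).
\end{equation}
It is non-negative, convex and weakly lower semicontinuous. Write $x\to y$ if $p_t(x,y)>0$ for some $t>0$. The Chapman--Kolmogorov equation and Fatou's lemma give $p_{s+t}(x,z)\ge\int p_s(x,y)p_t(y,z)\,dy$ at every point. By continuity,
\begin{equation}\label{eq:CK}
p_s(x,y)>0\ \text{ and }\ p_t(y,z)>0\quad\Longrightarrow\quad p_{s+t}(x,z)>0 .
\end{equation}
The relation $\to$ is thus open and transitive. Mutual communication splits $\{x:x\to x\}$ into at most countably many open \emph{classes}. These are partially ordered: $C\preceq C'$ if $x\to y$ for $x\in C$, $y\in C'$.

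An open set $O$ is \emph{reachable} from $\beta$ if $\Pb_\beta(X_t\in O)>0$ for some $t>0$. In the spirit of~\cite{JW,Da2}, let $\Ac_\beta$ be the set of $\nu\in\Pc(\X)$ such that the classes charged by $\nu$ are reachable from $\beta$ and pairwise comparable. Define
\[
I_\beta(\nu)=I(\nu)\ \text{ if }\nu\in\Ac_\beta,\qquad I_\beta(\nu)=+\infty\ \text{ otherwise.}
\]
The process is \emph{irreducible} if every non-empty open set is reachable from every point. This is the property that the controllability assumption of~\cite{FS} serves to ensure. In this case $\X$ is the only class (Lemma~\ref{lem:pred}), and $I_\beta=I$.

\subsection{Statement of the main results}

\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold. For every weight $\kappa$ and every initial law $\beta$, the following are equivalent.
\begin{itemize}
\item[(a)] The LDP holds under $\Pb_\beta$ in $\tau^\kappa$, with some rate function.
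\item[(b)] The LDP holds under $\Pb_\beta$ in $\tau^\kappa$ with rate function $I_\beta$, and the sets $\{I_\beta\le a\}$, $a<\infty$, are $\tau^\kappa$-compact subsets of $\Pc_\kappa$.
\item[(c)] There is a Borel function $G\ge0$ such that $\kappa\ll G$ and $\lambda_\beta(G)<\infty$.
\item[(d)] The LDP holds under $\Pb_\beta$ in the usual weak topology, and $\lambda_\beta(\theta\kappa)<\infty$ for all $\theta>0$.
\end{itemize}
If $\kappa\to\infty$ at infinity, the first half of (d) follows from the second. If $\kappa$ is continuous, $\tau^\kappa$ may be replaced in (a) by the weighted weak topology. When (a)--(d) hold, the upper limit defining $\lambda_\beta(f)$ is a limit for all $f\in\Bk$, and
\begin{equation}\label{eq:var}
\lambda_\beta(f)=\sup_{\nu\in\Pc_\kappa}\big\{\nu(f)-I_\beta(\nu)\big\}.
\end{equation}
\end{theorem}

For $\kappa=1+|x|^s$ with $s\ge1$, the weighted weak topology is that of the Wasserstein distance of order $s$~\cite[Theorem~7.12]{Vi}. We thus obtain the counterpart of~\cite{WWW} for diffusions.

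\begin{corollary}
Let Assumption~\ref{as} hold with $\X=\R^d$. The LDP holds under $\Pb_\beta$ for the Wasserstein distance of order $s\ge1$ if and only if $\lambda_\beta(\theta|\cdot|^s)<\infty$ for all $\theta>0$.
\end{corollary}

We now turn to Lyapunov functions.

\begin{theorem}\label{th:lyap}
Let Assumption~\ref{as} hold, let $\kappa$ be a continuous weight and $\beta$ an initial law.
\begin{itemize}
\item[(i)] Properties (a)--(d) hold as soon as there is $W\in C^2(\X)$ with
\begin{equation}\label{eq:WL}
W\ge1,\qquad\beta(W)<\infty,\qquad\kappa\ll\Psi:=-\frac{\Lc W}{W}.
\end{equation}
\item[(ii)] Suppose that every non-empty open set is reachable from $\beta$. If (a) holds, there is $W\in C^\infty(\X)$ with compact level sets that satisfies~\eqref{eq:WL}.
\end{itemize}
\end{theorem}

The hypothesis of (ii) is met by every $\beta$ if the process is irreducible, and by every process if $\beta$ has full support. For an irreducible process and a continuous weight, the LDP for one initial law therefore implies the LDP from every point. The admissible initial laws are exactly those that integrate some Witten--Lyapunov function. Moreover, by~\eqref{eq:var}, $\lambda_\beta$ is the same functional $\lambda$ on $\Bk$ for all of them. Since $\lambda(-\Hc\phi)=0$ for $\phi\in\Cc$ by~\eqref{eq:mart}, the Legendre transform of $\lambda$ is $I$. The rate function is thus that of~\cite[Theorem~1]{FS}.

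\begin{remark}
Assumption~3 of~\cite{FS} also requires a function $\mathscr W$ such that $\mathscr W^2\le C_1W$, $-2\Lc\mathscr W/\mathscr W\le\Psi+C_2$, and $-\Lc\mathscr W/\mathscr W$ is comparable to $\Psi$. This can always be arranged. If $W_0$ is given by (ii), take $W=W_0^{1/2}$ and $\mathscr W=W_0^{1/8}$, and use
\[
-\Lc(W_0^\theta)/W_0^\theta=-\theta\,\Lc W_0/W_0+\theta(1-\theta)\,\nabla\log W_0\cdot S\nabla\log W_0 .
\]
\end{remark}

\begin{remark}[H\"ormander's condition cannot simply be omitted]
For $dX_t=-X_t\,dt$ on $\R$, the function $W=\e^{x^2}$ satisfies~\eqref{eq:WL} with $\kappa=1$. Start from $x\ne0$. Since $L_t\to\delta_0$ weakly, the lower bound forces any rate function to be infinite away from $\delta_0$. The upper bound then fails on the $\tau^1$-closed set $\{\nu:\nu(\{0\})=0\}$.
\end{remark}

\begin{remark}[Reachability cannot be omitted in (ii)]
Consider on $\R^2$
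\[
dX_t=-X_t\,dt+\sqrt2\,dB_t,\qquad dY_t=\big(\sin Y_t+\tfrac12\tanh X_t\big)\,dt,
\]
which satisfies Assumption~\ref{as}. The strips $\Sigma_k=\{|y-(2k+1)\pi|\le\pi/2\}$ are invariant, so $Y$ stays in a bounded interval determined by its starting point. By~\eqref{eq:mart} with $\phi=x^2/4$, property (c) holds from every point, with $\kappa=1$ and $G=x^2/4+y^2$. Each strip carries an ergodic invariant measure $\mu_k$. A function $W$ as in~\eqref{eq:WL} would give $\mu_k(\Psi)\le I(\mu_k)=0$ for all $k$ (Lemma~\ref{lem:test} below), which is impossible since $\Psi\to\infty$.

The same example shows that $I_\beta$ need not be convex. For $\beta=\frac12(\mu_0+\mu_1)$, it vanishes at $\mu_0$ and $\mu_1$ and is infinite at $\beta$, because no trajectory visits both strips.
\end{remark}

\section{Properties of the rate function}\label{sec:rate}

Assumption~\ref{as} is in force throughout this section. We first note that the class of test functions in~\eqref{eq:I} can be enlarged.

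\begin{lemma}\label{lem:test}
If $u\in C^2(\X)$ is positive and $-\Lc u/u$ is bounded from below, then $\nu(-\Lc u/u)\le I(\nu)$ for all $\nu\in\Pc(\X)$.
\end{lemma}

The next result drives the lower bound. Its first assertion is a version of the contraction principle of Donsker and Varadhan~\cite{DV4}; see also~\cite{CL}. We denote relative entropy by $\Ent$.

\begin{proposition}\label{prop:paths}
Suppose $I(\nu)<\infty$, let $T>0$, and let $P$ be the law of $(X_s)_{s\le T}$ under $\Pb_\nu$. There is a probability measure $Q$ on $C([0,T],\X)$, all of whose time marginals equal $\nu$, such that $\Ent(Q|P)\le T\,I(\nu)$. Under $Q$, the points $X_0$ and $X_T$ almost surely belong to the same class. In particular, $\nu$ is absolutely continuous and is carried by the union of the classes.
\end{proposition}

It follows that $I(\nu)=0$ only if $\nu$ is invariant. The converse holds because $\Hc\phi\ge\Lc\phi$. The following fact is the reason why the rate function need not be assumed good in (a).

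\begin{proposition}\label{prop:rough}
For every initial law and every $t>0$, $I(L_t)=+\infty$ almost surely.
\end{proposition}

We can now state the third criterion. Call the process \emph{recurrent} if some compact set is hit almost surely from every starting point.

\begin{theorem}\label{th:static}
Suppose that the process is irreducible, and let $\kappa$ be any weight. The LDP in $\tau^\kappa$ holds for some initial law if and only if the process is recurrent and the sets $\{I\le a\}$, $a<\infty$, are $\tau^\kappa$-compact subsets of $\Pc_\kappa$. The LDP then holds from Lebesgue-almost every point, and from every point if $\kappa$ is continuous.
\end{theorem}

Recurrence is needed here. For the transient process $dX_t=X_t\,dt+\sqrt2\,dB_t$ on $\R$, Lemma~\ref{lem:test} with $u=\e^{\phi-x^2/2}$ gives $I\ge1+I_{\mathrm{OU}}$, where $I_{\mathrm{OU}}$ is the functional of the Ornstein--Uhlenbeck process. The level sets of $I$ are therefore $\tau^1$-compact, but $\inf I>0$ rules out the LDP.

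We close this section with a practical way to disprove the LDP.

\begin{corollary}\label{cor:escape}
Suppose that the process is irreducible, that $\kappa$ is continuous, and that the LDP in $\tau^\kappa$ holds for some initial law. Let $\nu_R\in\Pc_\kappa$ be such that $\nu_R(K)\to0$ for each compact set $K$ as $R\to\infty$. Let $u_R$ be Borel vector fields with
\[
\nu_R(|u_R|^2)<\infty,\qquad \nu_R\big(\Lc\phi+\sigma u_R\cdot\nabla\phi\big)=0\quad\text{for all }\phi\in\Cc(\X).
\]
Then $\nu_R(|u_R|^2)/\nu_R(\kappa)\to\infty$.
\end{corollary}

\begin{proof}
We have $-\nu_R(\Hc\phi)=\nu_R(u_R\cdot\sigma^T\nabla\phi-\frac12|\sigma^T\nabla\phi|^2)$, so $I(\nu_R)\le\frac12\nu_R(|u_R|^2)$. Take $W$ from Theorem~\ref{th:lyap}. For each $M$ there are a compact set $K$ and a constant $C$ with $M\kappa\le\Psi+C\ind_K$. Lemma~\ref{lem:test} gives $M\nu_R(\kappa)\le I(\nu_R)+o(1)$, and $\nu_R(\kappa)\ge1$.
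\end{proof}

\section{Applications}\label{sec:app}

In this section $V\in C^\infty(\R^d)$ equals $|\cdot|^m$ outside a ball, with $m>0$. Both dynamics below satisfy Assumption~\ref{as} and are irreducible; see~\cite{Wu01} for the second one. The process starts from an arbitrary point.

\subsection{Overdamped Langevin dynamics}

\begin{proposition}\label{prop:over}
Let $dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t$ and $\kappa=1+|x|^\alpha$ with $\alpha\ge0$. The LDP holds in $\tau^\kappa$ if and only if $\alpha<2m-2$.
\end{proposition}

\begin{proof}
Sufficiency is known~\cite{FS}. It follows from Theorem~\ref{th:lyap} with $W=\e^{(V-\inf V)/2}$, for which $\Psi=\frac14|\nabla V|^2-\frac12\Delta V$. For necessity, let $\nu_R$ be the Gaussian law with mean $Re_1$ and identity covariance, and let $\sqrt2\,u_R=\nabla V(x)-(x-Re_1)$. Then $\nu_R(|u_R|^2)\le C(1+R^{2m-2})$ and $\nu_R(\kappa)\ge cR^\alpha$, so Corollary~\ref{cor:escape} excludes $\alpha\ge2m-2$.
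\end{proof}

\subsection{Underdamped Langevin dynamics}

For $\gamma>0$, consider on $\R^d\times\R^d$
\[
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dB_t,
\]
and set $H(q,p)=V(q)+|p|^2/2$.

\begin{theorem}
Let $\kappa=1+|q|^\alpha+|p|^{\alpha'}$ with $\alpha,\alpha'\ge0$. The LDP holds in $\tau^\kappa$ if and only if
\[
\alpha<\min(m,2m-2)\qquad\text{and}\qquad\alpha'<2 .
\]
\end{theorem}

\begin{proof}
For sufficiency we may assume $m>1$, and we use a Lyapunov function of the type introduced in~\cite{Wu01}. Let
\[
s=\min(1,m-1),\qquad g(q)=(1+|q|^2)^{(s-1)/2}q,\qquad\phi=\tfrac12H+\eps\,p\cdot g(q).
\]
Put $m_*=s+m-1=\min(m,2m-2)$, so that $2s\le m_*\le m$. For small $\eps>0$, the function $\phi$ is bounded from below, and $W=\e^{\phi-\inf\phi}$ satisfies
\[
\Psi=\frac\gamma4|p|^2-\frac{\gamma d}2-\eps\,p\cdot(\nabla g)p+\eps\,g\cdot\nabla V-\gamma\eps^2|g|^2 .
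\]
Here $\nabla g$ is bounded, $g\cdot\nabla V\sim m|q|^{m_*}$ and $|g|^2\sim|q|^{2s}$ at infinity. Hence $\Psi\ge c(|p|^2+|q|^{m_*})-C$ for small $\eps$, and Theorem~\ref{th:lyap} applies.

For necessity we use Corollary~\ref{cor:escape} twice. First take $\nu_R\propto\e^{-H/R}$ and $\sqrt{2\gamma}\,u_R=\gamma(1-1/R)p$. Then $\nu_R(|u_R|^2)\le CR$ and $\nu_R(\kappa)\ge c(R^{\alpha/m}+R^{\alpha'/2})$, which forces $\alpha<m$ and $\alpha'<2$. Next take the Gaussian law $\nu_R$ with mean $(Re_1,0)$ and identity covariance, and $\sqrt{2\gamma}\,u_R=\nabla V(q)-(q-Re_1)$. As in Proposition~\ref{prop:over}, this forces $\alpha<2m-2$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

For hypoelliptic diffusions, the weights for which the empirical measure satisfies an LDP are now characterized, and in the irreducible case the Witten--Lyapunov condition loses nothing among continuous weights. Our results do not describe a single observable that grows at or beyond the critical rate. Its average may still satisfy an LDP on $\R$, possibly at a slower speed~\cite{NT}. It would also be interesting to find a necessary and sufficient condition for the joint LDP of the empirical measure and the empirical current.

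\section{Proofs}\label{sec:proofs}

We abbreviate $\int_0^tf(X_s)\,ds$ to $\int_0^tf$. The functional $\lambda_\beta$ is monotone, convex by H\"older's inequality, and satisfies $\lambda_\beta(c)=c$ for constants.

\subsection{Preliminary results}

\begin{lemma}\label{lem:res}
Let $c>0$, let $g\ge0$ be Borel, and let $u=R_cg$. If $g$ and $u$ are locally integrable, then $(c-\Lc)u=g$ in the sense of distributions. If $u$ coincides almost everywhere with a continuous function $\tilde u$, then $\tilde u\le u$ everywhere.
\end{lemma}

\begin{proof}
For $g\in\Cc$, the function $P_tg(x)$ is smooth in $t>0$ and $x$. It\^o's formula for the martingale $P_{t-s}g(X_s)$ gives $\partial_tP_tg=\Lc P_tg$, and integration in $t$ gives the identity. It extends to bounded Borel $g$ by bounded pointwise limits, and to the general case by monotone convergence. Finally, $\e^{-ct}P_t\tilde u=\e^{-ct}P_tu\le u$, and we let $t\to0$ using Fatou's lemma.
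\end{proof}

For Borel $g\ge0$ and $c>0$, define
\begin{equation}\label{eq:h}
h_g(x)=c\int_0^\infty\e^{-ct}\,\E_x\big[\e^{\int_0^tg}\big]\,dt\in[1,\infty].
\end{equation}
The expectation is non-decreasing in $t$, so $\beta(h_g)<\infty$ whenever $c>\lambda_\beta(g)$. This monotonicity, the Markov property, and the identity $\e^{\int_0^tg}=1+\int_0^tg(X_s)\e^{\int_s^tg}ds$ give
\begin{equation}\label{eq:hprop}
\E_x\big[\e^{\int_0^tg}\big]\le\e^{ct}h_g(x),\qquad P_th_g\le\e^{ct}h_g,\qquad h_g=R_c(c+gh_g).
\end{equation}

\begin{lemma}\label{lem:pred}
For every $y\in\X$, the open set $\{x:x\to y\}$ is non-empty. If the process is irreducible, then $x\to y$ for all $x,y$.
\end{lemma}

\begin{proof}
The closed set $Z=\{y:p_t(x,y)=0\text{ for all }t,x\}$ has empty interior, since a process started in an open set remains there for a positive time. Suppose $y\in Z$. The Lebesgue adjoint of $\Lc$ is $\Lc^\dag=\tilde\Lc+v$, where $v$ is a smooth function and
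\[
\tilde\Lc=\tfrac12\sum_{j=1}^rA_j^2-A_0+\sum_{j=1}^r(\operatorname{div}A_j)A_j .
\]
This operator again satisfies the bracket condition. Let $\tilde X$ be the associated diffusion started from $y$, and $\zeta$ its exit time from a small ball around $y$. Choose $s_0>0$ with $\Pb(\zeta>s_0)>0$.

Fix $x$ and $t>s_0$. By the forward equation, $p_{t-s}(x,\tilde X_s)\exp(\int_0^sv(\tilde X_r)\,dr)$, stopped at $\zeta\wedge s_0$, is a non-negative martingale. It starts from $0$, so it vanishes. Using countably many $(t,x)$ and continuity, we get $\tilde X_{s_0}\in Z$ almost surely on $\{\zeta>s_0\}$. But the law of $\tilde X_{s_0}$ on this event has a non-zero continuous density, by H\"ormander's theorem. So $Z$ has interior points, a contradiction.

If the process is irreducible, the set $\{z:z\to y\}$ is reachable from any $x$, and~\eqref{eq:CK} gives $x\to y$.
\end{proof}

The next lemma is a converse to Khasminskii's test for non-explosion; see~\cite{MV} for the Riemannian case. It is proved in Appendix~\ref{app:khas}.

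\begin{lemma}\label{lem:khas}
For every $\beta\in\Pc(\X)$ there is $U\in C^\infty(\X)$ with compact level sets such that $U\ge1$, $\Lc U\le U$ and $\beta(U)<\infty$.
\end{lemma}

\subsection{Proofs of the properties of $I$}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Suppose first that $u$ has compact level sets. Let $\chi$ be smooth, concave and non-decreasing, with $\chi(r)=r$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. Set $u_n=n\chi(u/n)$. Up to an additive constant, $\log u_n$ is a compactly supported $C^2$ function, so $\nu(-\Lc u_n/u_n)\le I(\nu)$ by mollification. By concavity,
\[
-\frac{\Lc u_n}{u_n}\ge\frac{(u/n)\,\chi'(u/n)}{\chi(u/n)}\Big(-\frac{\Lc u}u\Big).
\]
The prefactor lies in $[0,1]$ and tends to $1$, so Fatou's lemma concludes.

In general, apply this to $u+\delta U$, with $U$ from Lemma~\ref{lem:khas}. The function $-\Lc(u+\delta U)/(u+\delta U)$ is a pointwise convex combination of $-\Lc u/u$ and $-\Lc U/U\ge-1$. It converges to $-\Lc u/u$ as $\delta\to0$, and Fatou's lemma applies again.
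\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
\emph{Step 1: a semigroup inequality}, as in~\cite{DV1}. Let $g\in\Cc$ and $u_t=P_t\e^g$. For $t>0$ this function is smooth and bounded away from $0$, and $\Lc u_t=\partial_tu_t=P_t\Lc\e^g$ is bounded. Lemma~\ref{lem:test} gives $\frac d{dt}\nu(\log u_t)\ge-I(\nu)$, hence
\[
\nu(\log P_t\e^g)\ge\nu(g)-tI(\nu).
\]
This extends to all bounded Borel $g$ by bounded pointwise limits. Let $\mathcal V$ be the vector space spanned by the path functionals $g(X_s)-\nu(g)$, with $g$ bounded Borel and $s\in[0,T]$. Iterating the inequality with the Markov property, and then using Jensen's inequality, we obtain
\begin{equation}\label{eq:dual}
\log P(\e^\Phi)\ge\int\log\E_x[\e^\Phi]\,\nu(dx)\ge-TI(\nu),\qquad\Phi\in\mathcal V .
\end{equation}

\emph{Step 2: duality.} Given $\Phi=(\Phi_1,\dots,\Phi_k)\in\mathcal V^k$, set $j(z)=\inf\{\Ent(Q|P):Q(\Phi)=z\}$ for $z\in\R^k$. By (T3) in Appendix~\ref{app:tools}, the infimum is attained when finite, $j$ is convex and lower semicontinuous, and its Legendre transform is $\xi\mapsto\log P(\e^{\xi\cdot\Phi})$. Thus
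\[
j(0)=\sup_\xi\{-\log P(\e^{\xi\cdot\Phi})\}\le TI(\nu)
\]
by~\eqref{eq:dual}. The compact sets $\{Q:\Ent(Q|P)\le TI(\nu),\ Q(\Phi)=0\}$ therefore have the finite intersection property. Any $Q$ in their intersection has all its marginals equal to $\nu$.

\emph{Step 3: classes.} Since $Q$ is absolutely continuous with respect to $P$, the law $\nu$ of $X_T$ has a density, and $X_0\to X_T$ holds $Q$-almost surely. For a closed ball $B\subset\X$ with rational centre and radius, let $O_B$ be the open set $\{x:x\to y\text{ for all }y\in B\}$. By transitivity, $X_T\in O_B$ implies $X_0\in O_B$. The two events have the same probability, so they coincide almost surely, for all $B$ at once. Hence the open sets $\{y:X_0\to y\}$ and $\{y:X_T\to y\}$ are equal.

The first set contains $X_T$, so $X_T\to X_T$. As $X_0$ has the same law, also $X_0\to X_0$. The second set thus contains $X_0$, that is, $X_T\to X_0$.
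\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
The set $\{S=0\}$ is the common zero set of $A_1,\dots,A_r$. At almost every point of it, all derivatives of these fields vanish, and so do all the brackets in Assumption~\ref{as}. It is therefore Lebesgue-null. Since $X_s$ has a density, almost surely some coordinate of $X$ has positive quadratic variation on $[0,t]$. It suffices to show that, for each coordinate $Y$, one has $I(L_t)=\infty$ almost surely on $\{\langle Y\rangle_t>0\}$.

Let $N$ be the martingale part of $Y$, and set
\[
M^k=\int_0^\cdot\cos(kY_s)\,dN_s,\qquad c_j=\int_0^t\cos(jY_s)\,d\langle N\rangle_s .
\]
By the occupation times formula~\cite[Chapter~VI]{RY} and the Riemann--Lebesgue lemma, $c_j\to0$ almost surely as $|j|\to\infty$. Note that $\langle M^k,M^l\rangle_t=\frac12(c_{k-l}+c_{k+l})$. In particular $\langle M^k\rangle_t\to\frac12\langle Y\rangle_t$.

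Use in~\eqref{eq:I} a test function that equals $k^{-1}\sin(ky)$ near the range of the path, where $y$ is the chosen coordinate. It\^o's formula gives
\begin{equation}\label{eq:osc}
tI(L_t)\ge M^k_t-\tfrac12\langle M^k\rangle_t-2/k .
\end{equation}
We claim that, for each integer $a\ge1$, the variables $Z_k=\exp(aM^k_t-\frac{a^2}2\langle M^k\rangle_t)$ satisfy $\limsup_kZ_k\ge1$ almost surely. By stopping $N$, we may assume that $\langle N\rangle_t$ is bounded. Then $\E Z_k=1$ and
\[
Z_kZ_l=Z_{k,l}\exp\big(a^2\langle M^k,M^l\rangle_t\big),
\]
where $Z_{k,l}$ is the stochastic exponential of $a(M^k+M^l)$ at time $t$. It has mean $1$ and is bounded in $L^2$ uniformly in $k,l$. Hence $|\mathrm{Cov}(Z_k,Z_l)|\le C(\|c_{k-l}\|_{L^2}+\|c_{k+l}\|_{L^2})$, and $\|c_j\|_{L^2}\to0$ by dominated convergence. So $\frac1n\sum_{k\le n}Z_k\to1$ in $L^2$, and almost surely along a subsequence. This proves the claim.

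The claim reads $\limsup_k(M^k_t-\frac a2\langle M^k\rangle_t)\ge0$. With~\eqref{eq:osc}, it gives $tI(L_t)\ge\frac{a-1}4\langle Y\rangle_t$ for every $a$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We write $\lambda=\lambda_\beta$ and $\Pb=\Pb_\beta$, and begin with two reformulations of (c). The second is a natural analogue of exponential tightness for $\tau^\kappa$. It replaces the use of the sets $\{\nu:\nu(\Psi)\le N\}$, which for large $N$ contain a continuum of Dirac masses and are not relatively compact in this topology.

\begin{lemma}\label{lem:tails}
Property (c) is equivalent to each of the following:
\begin{gather}
\lim_{n\to\infty}\lambda(\theta\kappa_n)=0\quad\text{for all }\theta>0,\label{eq:c1}\\
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\log\Pb\big(L_t(\kappa_n)>\eps\big)=-\infty\quad\text{for all }\eps>0.\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
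Under (c), for any $\eta\in(0,1)$ we have $\theta\kappa_n\le\eta G$ when $n$ is large, and $\lambda(\eta G)\le\eta\lambda(G)$. This gives~\eqref{eq:c1}. Chebyshev's inequality leads from~\eqref{eq:c1} to~\eqref{eq:c2}.

Assume~\eqref{eq:c2} and fix $k\ge1$. There are $n$ and $t_0$ such that $\Theta_t=2^k\int_0^t\kappa_n$ satisfies $\Pb(\Theta_t>t)\le\e^{-2t}$ for $t\ge t_0$. Since $\Theta$ is non-decreasing, for $t\ge t_0$,
\[
\E[\e^{\Theta_t}]\le\e^t+\int_t^\infty\e^s\,\Pb(\Theta_s>s)\,ds\le2\e^t .
\]
Increasing $n$ preserves this bound, and makes $\E[\e^{\Theta_{t_0}}]\le2$ by dominated convergence. We thus find $n_1<n_2<\cdots$ with $\E[\exp(2^k\int_0^t\kappa_{n_k})]\le2\e^t$ for all $t\ge0$ and all $k$. Put
\[
G=\sum_{k\ge1}\kappa_{n_k}=\sum_{k\ge1}2^{-k}\,(2^k\kappa_{n_k}).
\]
Then $G\ge k\kappa$ on $D_{n_k}$, and $\E[\e^{\int_0^tG}]\le2\e^t$ by convexity of the exponential.
\end{proof}

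\begin{lemma}\label{lem:daniell}
Under (c), $\lambda$ is finite on $\Bk$, and $\lambda(f_j)\to0$ whenever $f_j\in\Bk$ decreases pointwise to $0$.
\end{lemma}

\begin{proof}
Finiteness follows from $\theta\kappa\le\theta n+\theta\kappa_n$, from~\eqref{eq:c1} and from $\lambda(f)\ge-\lambda(-f)$.

Suppose $f_1\le\theta\kappa$, and let $g_j=f_j\ind_{\X\setminus D_n}\le\theta n\ind_{K_n}$. Then $2\lambda(f_j)\le\lambda(2\theta\kappa_n)+\lambda(2g_j)$. By~\eqref{eq:c1}, it is enough to show that $\lambda(2g_j)\to0$ for fixed $n$. The strong Markov property at the hitting time of $K_n$ gives, for $\eta\in(0,1)$,
\[
\sup_{x\in\X}\E_x\int_0^1g_j\le\eta\theta n+\Big(\sup_{[\eta,1]\times K_n\times K_n}p\Big)\int_{K_n}g_j(y)\,dy .
\]
So the left side tends to $0$. Since $\int_0^1g_j\le\theta n$, it follows that $\sup_x\E_x[\e^{2\int_0^1g_j}]\to1$. By the Markov property, $\lambda(2g_j)$ is at most the logarithm of this supremum.
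\end{proof}

The lower bound for bounded observables needs no condition at infinity. In the irreducible case, such bounds go back to~\cite{dA,Ja}. The idea of reordering pieces of trajectory according to their classes is taken from~\cite{Da1,Da2}.

\begin{lemma}\label{lem:lower}
If $I_\beta(\nu)<\infty$, $f:\X\to\R^k$ is bounded and Borel, and $\delta>0$, then
\[
\liminf_{t\to\infty}\frac1t\log\Pb\big(|L_t(f)-\nu(f)|<\delta\big)\ge-I(\nu).
\]
\end{lemma}

\begin{proof}
Assume $|f|\le1$ and fix $0<\eps<\min(1/4,\delta/6)$. By Proposition~\ref{prop:paths} and since $\nu\in\Ac_\beta$, there are distinct classes $C_1\preceq\dots\preceq C_N$ charged by $\nu$, and compact sets $F_j\subset C_j$ on which the density of $\nu$ is bounded, with $\nu(F_1\cup\dots\cup F_N)\ge1-\eps$. There are also a compact set $F_0\subset C_1$ and $t_0>0$ with $\Pb(X_{t_0}\in F_0)>0$.

\emph{Step 1: connections.} Pick $z_j\in C_j$. The set $\{t:p_t(z_j,z_j)>0\}$ is non-empty, open and stable under addition, so it contains a half-line. For $x\in F_i$, $y\in F_j$ and $i\le j$, we have $x\to z_j\to y$, and by compactness the two connecting times can be chosen bounded. By~\eqref{eq:CK}, there is a single $t_1$ such that $p_{t_1}>0$ on all these sets $F_i\times F_j$. Hence, for some $c\in(0,1)$,
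\begin{equation}\label{eq:minor}
P_{t_1}(x,\cdot)\ge c\,\nu(\cdot\cap F_j)\qquad\text{for }x\in F_i,\quad0\le i\le j,\quad1\le j\le N .
\end{equation}

\emph{Step 2: independent blocks.} Take $T$ so large that $2t_1/(T+t_1)<\eps$, and let $P,Q$ be as in Proposition~\ref{prop:paths}. Let $E_j$ be the set of paths with $X_0,X_T\in F_j$, and $E=\bigcup_{j=1}^NE_j$. Then $Q(E)\ge1-2\eps$. Using $z\log z\ge-1$, we see that $Q'=Q(\cdot\,|E)$ satisfies
\begin{equation}\label{eq:Qprime}
\Ent(Q'|P)\le\frac{TI(\nu)+1}{1-2\eps}+\log2,\qquad\big|Q'(L_T(f))-\nu(f)\big|\le4\eps .
\end{equation}
Let $\mathcal E_n$ be the set of $n$-tuples of paths in $E$ for which the arithmetic mean of the values of $L_T(f)$ is within $5\eps$ of $\nu(f)$. The law of large numbers gives $Q'^{\otimes n}(\mathcal E_n)\to1$. By (T3),
\[
\liminf_{n\to\infty}\tfrac1n\log P^{\otimes n}(\mathcal E_n)\ge-\Ent(Q'|P).
\]
Give the label $j$ to the paths of $E_j$, and let $\mathcal E_n^\uparrow\subset\mathcal E_n$ consist of the tuples with non-decreasing labels. There are at most $N^n$ sequences of labels, and both $\mathcal E_n$ and $P^{\otimes n}$ are invariant under permutations. Therefore $P^{\otimes n}(\mathcal E_n^\uparrow)\ge N^{-n}P^{\otimes n}(\mathcal E_n)$.

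\emph{Step 3: gluing.} After time $t_0$, divide the time axis into gaps of length $t_1$ and blocks of length $T$, alternately. By the Markov property and~\eqref{eq:minor}, the first $n$ blocks of $X$ form an element of $\mathcal E_n^\uparrow$ with probability at least $\Pb(X_{t_0}\in F_0)\,c^nP^{\otimes n}(\mathcal E_n^\uparrow)$. For $n=\lfloor(t-t_0)/(T+t_1)\rfloor$ and large $t$, this event implies
\[
|L_t(f)-\nu(f)|\le5\eps+2(1-nT/t)<\delta .
\]
The lower limit in the statement is thus at least $-\big(\Ent(Q'|P)+\log(N/c)\big)/(T+t_1)$. Use~\eqref{eq:Qprime}, and let $T\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Since $\lambda(\kappa)<\infty$, we have $L_t\in\Pc_\kappa$ almost surely.

\emph{Lower bound.} Let $\nu\in\Pc_\kappa$ with $I_\beta(\nu)<\infty$, let $f:\X\to\R^k$ be Borel with $|f|\le\kappa$, and let $\delta>0$. The function $\tilde f=f\ind_{\X\setminus D_n}$ is bounded. If $\nu(\kappa_n)<\delta$, then
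\[
\Pb\big(|L_t(f)-\nu(f)|<3\delta\big)\ge\Pb\big(|L_t(\tilde f)-\nu(\tilde f)|<\delta\big)-\Pb\big(L_t(\kappa_n)>\delta\big).
\]
For large $n$ the last term is negligible by~\eqref{eq:c2}, and Lemma~\ref{lem:lower} gives the lower bound.

\emph{A compact set.} We follow the approach of de Acosta~\cite{dA}. For $a\ge0$, let $\Kc_a$ be the set of linear forms $\omega$ on $\Bk$ such that $\omega\le\lambda+a$. By Tychonoff's theorem it is compact for pointwise convergence. Let $\omega\in\Kc_a$, and apply the inequality to $\theta f$ with $\theta\to\infty$. This shows that $\omega$ is positive, that $\omega(1)=1$, and, by Lemma~\ref{lem:daniell}, that $\omega(f_j)\to0$ when $f_j\downarrow0$. Hence $\omega$ is integration against an element of $\Pc_\kappa$, and $\Kc_a$ is a $\tau^\kappa$-compact subset of $\Pc_\kappa$. By~\eqref{eq:mart}, $\lambda(-\Hc\phi)\le0$ for $\phi\in\Cc$, so $I\le a$ on $\Kc_a$.

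\emph{Upper bound.} The set $\Ac_\beta$ is $\tau^1$-closed. Indeed, its complement is a union of sets of the form $\{\nu(C)>0\}$ or $\{\nu(C)>0,\ \nu(C')>0\}$. Almost surely, $X_s\to X_{s'}$ for all rationals $0<s<s'$, and no such $X_s$ lies in an unreachable class. As classes are open, $L_t\in\Ac_\beta$ almost surely.

Let $0\le a<\inf_{\bar\Gamma}I_\beta$. The closed set $F=\bar\Gamma\cap\Ac_\beta$ does not meet the compact set $\Kc_a$. So there are $f\in(\Bk)^k$ and $\delta>0$ such that $|\nu(f)-\omega(f)|\ge\delta$ for all $\nu\in F$ and $\omega\in\Kc_a$.

Let $\ell^*$ be the Legendre transform of $\ell(\xi)=\lambda(\xi\cdot f)$. If $\ell^*(z)\le a$, then $\xi\cdot f\mapsto\xi\cdot z$ is a well-defined linear form on the span of the components of $f$, dominated by the convex function $\lambda+a$. By the Hahn--Banach theorem, $z=\omega(f)$ for some $\omega\in\Kc_a$. Thus $\ell^*>a$ on the closure of $\{\nu(f):\nu\in F\}$, and (T2) gives $\limsup_t\frac1t\log\Pb(L_t\in\Gamma)\le-a$.

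\emph{Level sets.} Suppose $I_\beta(\nu)\le a$. Lemma~\ref{lem:lower} gives $\nu(f)\le\lambda(f)+a$ for bounded $f$. Taking $f=\min(\kappa,n)$ shows that $\nu\in\Pc_\kappa$. The lower bound in $\tau^\kappa$ then gives the same inequality for all $f\in\Bk$. So $\{I_\beta\le a\}$ is a closed subset of $\Kc_a$, hence compact.
\end{proof}

It is clear that (b) implies (a). The next argument makes the upper bound fail on a closed set of measures that escape to infinity; compare the examples in~\cite{BJV}.

\begin{proof}[Proof that (a) implies (c)]
Let $J$ be the rate function, and let $\phi\in\Cc$ and $f=-\Hc\phi$. By~\eqref{eq:mart}, $\Pb(L_t(f)>s)\le\e^{2\|\phi\|_\infty-st}$ for all $s$. The lower bound for the open set $\{\nu':\nu'(f)>s\}$, with $s<\nu(f)$, gives $J(\nu)\ge s$. Hence $J\ge I$.

Suppose that~\eqref{eq:c2} fails. Then there are $\eps,M>0$ and times $t_n\ge n$ with $\Pb(L_{t_n}(\kappa_n)>\eps)>\e^{-Mt_n}$. By Proposition~\ref{prop:rough} and inner regularity on the Polish space $\Pc(\X)$, there are weakly compact sets
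\[
\Gamma_n\subset\{\nu\in\Pc_\kappa:\nu(\kappa_n)>\eps,\ I(\nu)=\infty\},\qquad\Pb(L_{t_n}\in\Gamma_n)>\e^{-Mt_n}.
\]
Every $\nu\in\Pc_\kappa$ lies in an open set $\{\nu':\nu'(\kappa_l)<\eps\}$ for some $l$, and this set misses all $\Gamma_n$ with $n\ge l$. The family $(\Gamma_n)$ is thus locally finite, and $\Gamma=\bigcup_n\Gamma_n$ is closed. Since $J=\infty$ on $\Gamma$, the upper bound gives $-M\le-\infty$, which is absurd.

If $\kappa$ is continuous, use instead the neighbourhood $\{\nu':\nu'(\kappa(1-\chi))<\eps\}$, where $\chi:\X\to[0,1]$ is a suitable continuous function with compact support. It misses $\Gamma_n$ for large $n$, so the same proof works in the weighted weak topology.
\end{proof}

\begin{proof}[Equivalence with (d), and end of the proof]
Property (c) for $\kappa$ implies (c) for the weight $1$, and hence the LDP in the weak topology. Together with Lemma~\ref{lem:daniell}, this gives (d).

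Assume (d). By the previous proof, (c) holds for the weight $1$, so Lemma~\ref{lem:daniell} applies to bounded functions. Fix $\theta>0$ and $c>\lambda(2\theta\kappa)$. Let $g_n=2\theta\kappa_n$, and let $h_n=h_{g_n}$ be given by~\eqref{eq:h}. Then $\beta(h_1)<\infty$. By~\eqref{eq:hprop}, $h_1(X_t)<\infty$ almost surely for each $t$. By dominated convergence, $h_n\downarrow1$ on $\{h_1<\infty\}$. Therefore the bounded functions
\[
f_n=c\,(1-1/h_n)\,\ind_{\{h_1<\infty\}}
\]
decrease to $0$, and $\lambda(f_n)\to0$.

Fix $n$, and let $\Theta_t=\int_0^t(g_n-c)$. Let $M$ be a right-continuous version of the martingale $\E[\int_0^\infty c\,\e^{\Theta_s}ds\,|\,\mathcal F_t]$. By the Markov property, the process $Y_t=M_t-\int_0^tc\,\e^{\Theta_s}ds$ equals $\e^{\Theta_t}h_n(X_t)$ almost surely for each $t$. So
\[
dY_t=dM_t-\frac{c}{h_n(X_t)}\,Y_t\,dt ,
\]
and $Y_t\exp(\int_0^tc/h_n)$ is a non-negative local martingale. Since $h_n\ge1$, we obtain $\E[\e^{\int_0^t(g_n-f_n)}]\le\beta(h_n)<\infty$ for all $t$. By the Cauchy--Schwarz inequality,
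\[
\lambda(\theta\kappa_n)\le\tfrac12\lambda(g_n-f_n)+\tfrac12\lambda(f_n)\le\tfrac12\lambda(f_n)\longrightarrow0 .
\]
This is~\eqref{eq:c1}, so (c) holds.

If $\kappa\to\infty$ at infinity and $\lambda(\kappa)<\infty$, then (c) holds for the weight $1$ with $G=\kappa$, which gives the first half of (d). Finally, the existence of the limit and~\eqref{eq:var} follow from (b), the finiteness of $\lambda(2f)$ and Varadhan's lemma (T2).
\end{proof}

\subsection{Proof of Theorem~\ref{th:lyap}}

(i) The function $\Psi$ is continuous and tends to infinity, so it is bounded from below. By~\eqref{eq:mart}, $\E_\beta[\e^{\int_0^t\Psi}]\le\beta(W)$. Hence (c) holds with $G=\Psi-\inf\Psi$.

(ii) Take $G$ as in (c). As $\kappa$ is continuous, there are $n_1<n_2<\cdots$ with $G\ge k\kappa$ outside $K_{n_k}$. Choose a smooth $\tilde\kappa$ with $\kappa/2\le\tilde\kappa\le\kappa$. Choose smooth $\chi_k:\X\to[0,1]$, equal to $0$ on $K_{n_k}$ and to $1$ outside $K_{n_k+1}$. Then $v=\tilde\kappa\sum_k\chi_k$ is smooth, $0\le v\le G$, and $\kappa\ll v$. Fix $c>\lambda_\beta(G)$ and let $h=h_v$ be given by~\eqref{eq:h}, so that $\beta(h)<\infty$.

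We show that $h$ is locally integrable. Let $y\in\X$. By Lemma~\ref{lem:pred}, there are $s,\eta>0$, a non-empty open set $O$ and a neighbourhood $O'$ of $y$ such that $p_s\ge\eta$ on $O\times O'$. By hypothesis, $\Pb_\beta(X_t\in O)>0$ for some $t$. By~\eqref{eq:hprop},
\[
\eta\,\Pb_\beta(X_t\in O)\int_{O'}h(z)\,dz\le\beta(P_{t+s}h)\le\e^{c(t+s)}\beta(h)<\infty .
\]

Lemma~\ref{lem:res} and~\eqref{eq:hprop} now give $(c-v-\Lc)h=c$ in the sense of distributions. By H\"ormander's theorem, $h$ coincides almost everywhere with a smooth function $\tilde h\ge1$. By Lemma~\ref{lem:res}, $\tilde h\le h$ everywhere, so $\beta(\tilde h)<\infty$. Moreover $-\Lc\tilde h/\tilde h\ge v-c$.

Take $U$ from Lemma~\ref{lem:khas} and set $W=(\tilde hU)^{1/2}$. This function is smooth, is at least $1$, has compact level sets, and satisfies $\beta(W)<\infty$. By convexity of $\Hc$,
\[
-\frac{\Lc W}W\ge-\frac12\frac{\Lc\tilde h}{\tilde h}-\frac12\frac{\Lc U}U\ge\frac{v-c-1}2 ,
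\]
which proves~\eqref{eq:WL}.\qed

\subsection{Proof of Theorem~\ref{th:static}}

Suppose that the LDP holds for some initial law. The level sets of $I=I_\beta$ are compact by Theorem~\ref{th:main}. Theorem~\ref{th:lyap}, applied to the weight $1$, gives $W\ge1$ with $\Lc W\le-1$ outside a compact set. By Dynkin's formula, this set is hit almost surely from every point. We now prove the converse.

\emph{Step 1: a function dominated by $I$.} We construct $G=\sum_{k\ge1}\kappa_{n_k}$, with $n_1<n_2<\cdots$, such that
\begin{equation}\label{eq:GI}
\nu(G)\le1+I(\nu)\qquad\text{for all }\nu\in\Pc(\X).
\end{equation}
We may assume $I(\nu_0)<\infty$ for some $\nu_0$, since otherwise any sequence works. By Dini's theorem,
\[
\eps_n=\sup\{\nu(\kappa_n):I(\nu)\le1+I(\nu_0)\}\longrightarrow0 .
\]
If $I(\nu)<\infty$ and $s=1/(1+I(\nu))$, then $I(s\nu+(1-s)\nu_0)\le1+I(\nu_0)$ by convexity. Hence $\nu(\kappa_n)\le\eps_n(1+I(\nu))$, and it suffices to take $\sum_k\eps_{n_k}\le1$. Note that $\kappa\ll G$.

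\emph{Step 2: local supersolutions.} Choose a compact set $K$ such that $G\ge2$ outside $\mathring K$, and such that $\mathring K$ is hit almost surely from every point. By Lusin's theorem, there are increasing compact sets $F_j$, whose union has full Lebesgue measure, such that $G$ restricted to each $F_j$ is continuous. The functions
\[
G_j=\max\big(G\ind_{F_j},\,2\,\ind_{\X\setminus\mathring K}\big)
\]
are bounded and upper semicontinuous, are at most $G$, and increase to $G$ almost everywhere. Apply the minimax theorem (T4) to $(\nu,\phi)\mapsto\nu(G_j+\Hc\phi)$ on $\Pc(K_j)\times\Cc(\X)$. By~\eqref{eq:GI}, it yields $\phi_j\in\Cc(\X)$ with
\[
G_j+\Hc\phi_j\le2\quad\text{on }K_j .
\]

\emph{Step 3: a good starting point.} Let $x_j$ minimize $\phi_j$ on $K$. Along a subsequence, $x_j$ converges to some $x_*\in K$. Fix $t>0$. Let $\rho=\inf\{s\ge t:X_s\in K\}$, and let $\zeta_j$ be the exit time from $\mathring K_j$. Optional stopping in~\eqref{eq:mart} and the choice of $x_j$ give
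\[
\E_{x_j}\big[\e^{\int_0^\rho(G_j-2)};\ \rho<\zeta_j\big]\le1 .
\]
Since $G_j(X_s)\ge2$ for $s\in[t,\rho)$, we deduce that, for $i\le j$,
\begin{equation}\label{eq:xj}
\E_{x_j}\big[\e^{\int_0^tG_i}\big]\le\e^{2t}+\e^{t\sup G_i}\,\Pb_{x_j}(\rho\ge\zeta_j).
\end{equation}
Consider the event that, for some $s>t$, $X_s\in\mathring K$ and $X([0,s])\subset\mathring K_l$. It is open in path space, and it implies $\rho<\zeta_j$ for $j\ge l$. By recurrence, its $\Pb_{x_*}$-probability tends to $1$ as $l\to\infty$. Since $x\mapsto\Pb_x$ is weakly continuous, $\Pb_{x_j}(\rho\ge\zeta_j)\to0$.

The function $x\mapsto\E_x[\e^{\int_0^tG_i}]$ is the uniform limit, as $\eta\to0$, of the functions $x\mapsto\E_x[\e^{\int_\eta^tG_i}]$. These are continuous, by the Markov property, the continuity of $p_\eta$ and Scheff\'e's lemma. So we may let $j\to\infty$ in~\eqref{eq:xj}, and then $i\to\infty$ by monotone convergence. This gives $\E_{x_*}[\e^{\int_0^tG}]\le\e^{2t}$ for all $t$, so (c) holds for $\beta=\delta_{x_*}$.

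\emph{Step 4: other starting points.} With $c=3$ in~\eqref{eq:h}, we have $h_G(x_*)<\infty$. By~\eqref{eq:hprop} and Lemma~\ref{lem:pred}, $h_G$ is finite almost everywhere, and (c) holds from every point where it is finite. For continuous $\kappa$, Theorem~\ref{th:lyap} gives the LDP from every point.\qed

\appendix

\section{Classical tools}\label{app:tools}

\begin{itemize}
\item[(T1)] \emph{H\"ormander's theorem}~\cite{Ho}. Under the bracket condition of Assumption~\ref{as}, and for smooth $v$, the operators $\Lc+v$ and $\partial_t-\Lc^\dag$ are hypoelliptic: a distribution is smooth on any open set where its image is smooth.

\item[(T2)] \emph{Upper bound and Varadhan's lemma}~\cite[Theorems~4.5.3 and~4.3.1]{DZ}. Let $Z_t$ be random vectors of $\R^k$ such that $\ell(\xi)=\limsup_t\frac1t\log\E[\e^{t\xi\cdot Z_t}]$ is finite for all $\xi$. Then $\limsup_t\frac1t\log\Pb(Z_t\in F)\le-\inf_F\ell^*$ for every closed set $F$. If moreover $Z_t$ satisfies an LDP with a good rate function $J$, then the upper limit defining $\ell$ is a limit, and $\ell=J^*$.

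\item[(T3)] \emph{Relative entropy}~\cite[Section~6.2]{DZ}. Let $P$ be a probability measure on a Polish space. The function $\Ent(\cdot|P)$ is convex, and its level sets are compact for the topology generated by bounded Borel functions. For such a function $\Phi$, one has $\log P(\e^\Phi)=\sup_Q\{Q(\Phi)-\Ent(Q|P)\}$. It follows that $\log P(E)\ge-(\Ent(Q|P)+\log2)/Q(E)$ whenever $Q(E)>0$.

\item[(T4)] \emph{Minimax theorem}~\cite{Fan}. Let $\mathcal M$ be a compact convex set and $\mathcal N$ a convex set. If $F:\mathcal M\times\mathcal N\to\R$ is concave and upper semicontinuous in its first variable and convex in its second, then $\max_{\mathcal M}\inf_{\mathcal N}F=\inf_{\mathcal N}\max_{\mathcal M}F$.
\end{itemize}

\section{Proof of Lemma~\ref{lem:khas}}\label{app:khas}

For $j\ge3$, the compact set $S_j=K_{j+1}\setminus\mathring K_j$ lies in the relatively compact open set $O_j=\mathring K_{j+2}\setminus K_{j-1}$. The coefficients are bounded on $O_j$. So there is $\delta_j\in(0,1]$ such that, from any point of $S_j$, the process stays in $O_j$ during $[0,\delta_j]$ with probability at least $1/2$. Choose a non-negative $w_j\in\Cc(\X)$ that vanishes on $K_{j-2}$ and is at least $1/\delta_j$ on $O_j$. For $n\ge3$, set
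\[
v_n=\sum_{j\ge n}w_j,\qquad U_n(x)=\int_0^\infty\e^{-t}\,\E_x\big[1-\e^{-\int_0^tv_n}\big]\,dt\in[0,1].
\]
Outside $K_n$ we have $U_n\ge c_0:=\frac12\e^{-1}(1-\e^{-1})$. Since the process does not explode, $U_n\to0$ pointwise.

The identity $1-\e^{-\int_0^tv_n}=\int_0^tv_n(X_s)\e^{-\int_s^tv_n}ds$ and the Markov property give $U_n=R_1(v_n(1-U_n))$. By Lemma~\ref{lem:res}, $(1+v_n-\Lc)U_n=v_n$ in the sense of distributions. So $U_n$ coincides almost everywhere with a smooth function.

Choose $n_1<n_2<\cdots$ such that $\beta(U_{n_k})+\int_{K_k}U_{n_k}(x)\,dx\le2^{-k}$. Then
\[
u=1+\sum_kU_{n_k}=R_1g,\qquad g=1+\sum_kv_{n_k}(1-U_{n_k})\ge0 ,
\]
and $u$ is locally integrable and $\beta$-integrable. The sum defining $g$ is locally finite, so $g$ coincides almost everywhere with a smooth function. By Lemma~\ref{lem:res} and (T1), $u$ coincides almost everywhere with a smooth function $U\le u$, and $U-\Lc U\ge0$. Finally, by continuity, $U\ge1$ everywhere and $U\ge kc_0$ outside $K_{n_k}$.\qed

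\begin{thebibliography}{99}
\small
\bibitem{BJV} J.~R. Baxter, N.~C. Jain and S.~R.~S. Varadhan. Some familiar examples for which the large deviation principle does not hold. \emph{Comm. Pure Appl. Math.} 44 (1991), 911--923.
\bibitem{CL} P. Cattiaux and C. L\'eonard. Minimization of the Kullback information of diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 83--132.
\bibitem{Da1} L. Daures. Large deviations for possibly reducible Markov chains on discrete state spaces. Preprint, 2025.
\bibitem{Da2} L. Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663, 2026.
\bibitem{dA} A. de Acosta. Large deviations for empirical measures of Markov chains. \emph{J. Theoret. Probab.} 3 (1990), 395--431.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{DV1} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
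\bibitem{DV3} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, III. \emph{Comm. Pure Appl. Math.} 29 (1976), 389--461.
\bibitem{DV4} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, IV. \emph{Comm. Pure Appl. Math.} 36 (1983), 183--212.
\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 42--47.
\bibitem{FS} G. Ferr\'e and G. Stoltz. Large deviations of empirical measures of diffusions in weighted topologies. \emph{Electron. J. Probab.} 25 (2020); arXiv:1906.09411.
\bibitem{Ho} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.
\bibitem{IK} K. Ichihara and H. Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 235--254.
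\bibitem{Ja} N.~C. Jain. Large deviation lower bounds for additive functionals of Markov processes. \emph{Ann. Probab.} 18 (1990), 1071--1098.
\bibitem{JW} Y. Jiang and L. Wu. Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures. \emph{Acta Math. Sin. (Engl. Ser.)} 21 (2005), 1377--1390.
\bibitem{KM} I. Kontoyiannis and S.~P. Meyn. Large deviations asymptotics and the spectral theory of multiplicatively regular Markov processes. \emph{Electron. J. Probab.} 10 (2005), 61--123.
\bibitem{MV} L. Mari and D. Valtorta. On the equivalence of stochastic completeness and Liouville and Khas'minskii conditions in linear and nonlinear settings. \emph{Trans. Amer. Math. Soc.} 365 (2013), 4699--4727.
\bibitem{NT} D. Nickelsen and H. Touchette. Anomalous scaling of dynamical large deviations. \emph{Phys. Rev. Lett.} 121 (2018), 090602.
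\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{Sch} A. Schied. Cram\'er's condition and Sanov's theorem. \emph{Statist. Probab. Lett.} 39 (1998), 55--60.
\bibitem{Vi} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.
\bibitem{WWW} R. Wang, X. Wang and L. Wu. Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition. \emph{Statist. Probab. Lett.} 80 (2010), 505--512.
\bibitem{Wu00} L. Wu. Uniformly integrable operators and large deviations for Markov processes. \emph{J. Funct. Anal.} 172 (2000), 301--376.
\bibitem{Wu01} L. Wu. Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems. \emph{Stochastic Process. Appl.} 91 (2001), 205--238.
\end{thebibliography}

\end{document}
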